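\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\x}{\times}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\del}{\partial}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\tw}{tw}

\begin{document}
\title[Universally tight, hyperbolic models]
{Universally tight, hyperbolic models for contact three--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed, connected contact three--manifold is Stein
homology cobordant to a universally tight, hyperbolic one which is
symplectically fillable precisely when the original manifold is. As an
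application, we find a universally tight contact structure on a
hyperbolic integral homology sphere which is not semi--fillable,
although its Ozsv\'ath--Szab\'o invariant is non--zero in reduced
Floer homology.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, three--manifolds are closed and oriented, and a
\emph{contact structure} is a cooriented two--plane field
$\xi=\ker\al$ with $\al\wedge d\al>0$. We call $\xi$ \emph{tight} when
no embedded disc is tangent to $\xi$ at all of its boundary points,
and \emph{overtwisted} when such a disc exists. If the lift of $\xi$
to the universal cover is tight, $\xi$ is \emph{universally tight}.
Background on contact structures and on the open books which support
them can be found in~\cite{Et2, Gi}.

Let $(W,\om)$ be a compact symplectic four--manifold. A boundary
component $Y$ of $W$, equipped with a contact structure $\xi$, is
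\emph{weakly convex} if $\om|_\xi>0$, and \emph{convex} if
$\om|_Y=d\al$ for a contact form $\al$ defining $\xi$. The pair
$(Y,\xi)$ is \emph{semi--fillable} if it occurs as a weakly convex
boundary component of some $(W,\om)$. It is \emph{fillable} if in
addition $Y=\del W$, and \emph{strongly fillable} if moreover $Y$ is
convex. A \emph{strong cobordism} from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$
is a compact symplectic four--manifold with boundary $-Y_-\sqcup Y_+$,
whose symplectic form restricts on $Y_\pm$ to the differential of a
contact form defining $\xi_\pm$. Stein cobordisms, which are built
from one--handles and from two--handles realizing Legendrian
surgeries~\cite{El2}, are examples.

A semi--fillable contact structure is tight~\cite{El1, Gr} and in fact
fillable~\cite{El3, Et1}. The first tight structures without fillings
are due to Etnyre and Honda~\cite{EH}. Lisca and Stipsicz~\cite{LS1}
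showed that Honda's exceptional structures on circle bundles give
infinitely many more, and they asked whether universal tightness might
be enough to guarantee semi--fillability. It is not: counterexamples
were given by Ghiggini~\cite{Gh1} on toroidal manifolds, and by
Baldwin and Etnyre~\cite{BE} on hyperbolic rational homology
spheres. In both cases the obstruction is the vanishing of the
Ozsv\'ath--Szab\'o invariant~\cite{OS1}. One could therefore still
hope that, among universally tight structures on hyperbolic
manifolds, fillability fails only for a few special reasons, and
perhaps that Floer homology detects all of them.

Our main result shows that no such simplification occurs. Up to
symplectic cobordism in both directions, \emph{every} contact
three--manifold, tight or overtwisted, is universally tight and
hyperbolic, and this can be achieved without leaving its homology
cobordism class.

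\begin{thm}\label{t:main}
Let $(Y,\xi)$ be a closed, connected contact three--manifold. Then
there are a closed hyperbolic three--manifold $Y'$, a universally
tight contact structure $\xi'$ on $Y'$, and
\begin{enumerate}
\item a Stein cobordism $X$ from $(Y,\xi)$ to $(Y',\xi')$ which is an
integral homology cobordism;
\item a strong cobordism $X'$ from $(Y',\xi')$ to $(Y,\xi)$ such that
$X\cup_{Y'}X'$ is diffeomorphic to
$([0,1]\x Y)\#\,12\,{\overline\CP}^2$.
\end{enumerate}
Moreover, $\xi'$ is semi--fillable, fillable or strongly fillable if
and only if $\xi$ has the same property.
\end{thm}

We give two applications. Write $d_3$ for Gompf's three--dimensional
invariant~\cite{Go}, and $c^+(\xi)\in HF^+(-Y)$ for the
Ozsv\'ath--Szab\'o invariant with $\Z/2\Z$ coefficients. The
\emph{reduced invariant} of $\xi$ is the image of $c^+(\xi)$ in the
cokernel $HF_{\rm red}(-Y)$ of the map $HF^\infty(-Y)\to HF^+(-Y)$.

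\begin{thm}\label{t:appl}
\begin{enumerate}
\item For every $d\in\Z+\frac12$ there is a hyperbolic integral
homology sphere, bounding an integral homology ball, which carries a
universally tight, not semi--fillable contact structure with $d_3=d$.
\item There is a hyperbolic integral homology sphere which carries a
universally tight, not semi--fillable contact structure with non--zero
reduced invariant.
\end{enumerate}
\end{thm}

The work closest to ours is~\cite{BE}. From it we take the idea that
capping off boundary components of the page can turn an open book with
large fractional Dehn twist coefficients into one which is badly
behaved. Symplectic cobordisms realizing this operation go back to
Gay~\cite{Ga}, Eliashberg~\cite{El3} and Wendl~\cite{We}. On the
topological side, Myers~\cite{My} proved that every three--manifold is
homology cobordant to a hyperbolic one, and Mukherjee~\cite{Mu} that
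it is ribbon homology cobordant to a Stein fillable one. In the latter
construction any obstruction to filling is lost, whereas in
Theorem~\ref{t:main} it is retained.

There are two parts to the proof of Theorem~\ref{t:main}. We begin by
drilling twelve holes in the page of an open book for $(Y,\xi)$ and
adding right--handed Dehn twists along curves which become trivial
when the holes are filled in. To obtain a homology cobordism we may
use only as many twists as there are holes. The main point,
established in Section~\ref{s:monodromy}, is that twelve single twists
suffice to produce five full turns around all thirteen boundary
components at once. Then, in Section~\ref{s:cobordisms}, we construct
$X$ from the holes and the twists, and $X'$ by filling in the
holes. Both theorems are deduced in Section~\ref{s:proof}.

\section{Monodromies with large twisting}\label{s:monodromy}

\subsection*{Fractional Dehn twist coefficients}
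Let $P$ be a compact, connected, oriented surface with non--empty
boundary and $\chi(P)<0$, and fix a complete hyperbolic metric of
finite area on its interior. We write $\tau_c$ for the right--handed
Dehn twist along a simple closed curve $c$, and we compose maps from
right to left.

Given a component $C$ of $\del P$, identify the universal cover of the
interior of $P$ with the upper half--plane, in such a way that
$\infty$ lies over the cusp determined by $C$ and has stabilizer
generated by $z\mapsto z+1$. A diffeomorphism $h$ of $P$ which is the
identity near $\del P$ has exactly one lift which is the identity on a
horoball centered at $\infty$. On the real line this lift induces an
increasing homeomorphism $h_C$ commuting with $x\mapsto x+1$, and
$h\mapsto h_C$ is an action of the mapping class group of $P$ relative
to $\del P$. The twist parallel to $C$ acts by a unit translation, and
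after reflecting the picture if necessary we may assume that it acts
by $x\mapsto x+1$. The \emph{fractional Dehn twist
coefficient}~\cite{HKM} is the translation number
\[
\tw(h,C)=\lim_{m\to\infty}\frac{h_C^m(x)-x}{m}.
\]
(See~\cite{IK}, \S4. A metric with geodesic boundary is used there;
the resulting action is semi--conjugate to ours, so the translation
numbers agree.) We shall use two elementary observations:
\begin{itemize}
\item[(T1)] if $h_C(x)\geq x+m$ for some $x\in\R$ and $m\in\Z$, then
$\tw(h,C)\geq m$;
\item[(T2)] if $h_C$ has a fixed point, then $h_C(x)>x-1$ for every
$x\in\R$.
\end{itemize}
We say that $h$ is \emph{pseudo--Anosov} if it is freely isotopic to a
pseudo--Anosov map. The next theorem collects the two known results
which make large twisting useful to us.

\begin{thm}\label{t:known}
Let $(P,h)$ be an open book with pseudo--Anosov monodromy.
\begin{enumerate}
\item {\rm (Colin--Honda~\cite{CH}; see~\cite{BE}, \S4, for
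disconnected bindings.)} Let $p_C$ be the number of prongs of the
stable foliation at $C$. If $\tw(h,C)\geq 2/p_C$ for every component
$C$ of $\del P$, the supported contact structure is universally tight.
\item {\rm (Ito--Kawamuro~\cite{IK}, \S8.)} If $\tw(h,C)>4$ for every
component $C$ of $\del P$, the underlying three--manifold is
hyperbolic. \qed
\end{enumerate}
\end{thm}

A single Dehn twist along a non--peripheral curve has vanishing twist
coefficients. Nevertheless, if the curve is long the twist moves most
points of $\R$ a definite distance.

\begin{lem}\label{l:push}
Let $c_k$ be simple closed geodesics in $P$ whose lengths tend to
infinity. Suppose that, in the half--plane model associated with $C$,
they have lifts $\ell_k$ with endpoints $p_k<q_k$, where $p_k\to p$,
$q_k\to q$ and $p<q$ are real numbers. If $p<x<x'<q$, then
$(\tau_{c_k})_C(x)>x'$ for all sufficiently large $k$.
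\end{lem}

\begin{proof}
Let $c$ be a simple closed geodesic. Since $\infty$ is a parabolic
fixed point, the endpoints of a lift $\ell$ of $c$ bound a finite open
interval $I_\ell\subset\R$. Let $\ga_\ell$ be the generator of the
stabilizer of $\ell$ which moves the points of $I_\ell$ to the
right. We claim that
\begin{equation}\label{e:quake}
(\tau_c)_C(x)\geq\ga_\ell(x)\qquad\text{for every } x\in I_\ell.
\end{equation}
By continuity it is enough to check this when $x$ is a parabolic fixed
point. In that case the vertical line from $\infty$ down to $x$
crosses finitely many lifts $\ell^1,\ldots,\ell^r$ of $c$, in this
order, and $\ell$ is one of them. By the definition of a Dehn twist
and our choice of direction on $\R$,
\[
(\tau_c)_C(x)=\ga_{\ell^1}\ga_{\ell^2}\cdots\ga_{\ell^r}(x).
\]
The intervals $I_{\ell^1}\supset\cdots\supset I_{\ell^r}$ are nested
and contain $x$, and each $\ga_{\ell^i}$ restricts to an increasing
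homeomorphism of $I_{\ell^i}$ which moves every point to the
right. Hence the factors applied before $\ga_\ell$ take $x$ to a point
of $I_\ell$ which is at least $x$, and those applied after $\ga_\ell$
can only increase the result. This proves~\eqref{e:quake}.

If $L_k$ is the length of $c_k$ and $k$ is so large that
$x\in I_{\ell_k}$, we have
\[
\frac{\ga_{\ell_k}(x)-p_k}{q_k-\ga_{\ell_k}(x)}
=e^{L_k}\,\frac{x-p_k}{q_k-x}.
\]
Thus $\ga_{\ell_k}(x)\to q$, and the lemma follows
from~\eqref{e:quake}.
\end{proof}

\subsection*{A criterion for being pseudo--Anosov}
Let $G$ be the mapping class group of the interior of $P$, regarded as
a punctured surface, and assume that $P$ has positive genus and at
least two boundary components. The following is a standard
application of the hyperbolicity of the curve graph.

\begin{lem}\label{l:pA}
Let $f\in G$ be pseudo--Anosov, let $h_1,\ldots,h_r\in G$ be elements
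of infinite order which are not pseudo--Anosov, and let
$m_1,\ldots,m_r$ be non--zero integers. Then
$h_1f^{m_1k}\cdots h_rf^{m_rk}$ is pseudo--Anosov for all sufficiently
large $k$.
\end{lem}

\begin{proof}
The curve graph is Gromov hyperbolic, and the elements of $G$ which
act on it loxodromically are exactly the pseudo--Anosov
ones~\cite{MM}. Let $F$ be the pair of fixed points of $f$ at
infinity. Since the action is weakly properly
discontinuous~\cite{BF}, every $h\in G$ with $h(F)\cap F\neq\emptyset$
lies in a virtually cyclic group containing $f$, so it is
pseudo--Anosov or has finite order. Therefore
$h_i(F)\cap F=\emptyset$ for each $i$.

Put $w_i=h_if^{m_ik}$, with indices read modulo $r$. Fix a vertex $o$
and let $z_i=w_1\cdots w_i(o)$ for $i\geq0$. As $k\to\infty$ the
distances $d(z_{i-1},z_i)=d(o,w_io)$ tend to infinity. On the other
hand, the Gromov products
\[
(z_{i-1}\,|\,z_{i+1})_{z_i}
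=\big(f^{-m_ik}h_i^{-1}o\ \big|\ h_{i+1}f^{m_{i+1}k}o\big)_o
\]
remain bounded, because the two entries on the right converge to a
point of $F$ and to a point of $h_{i+1}(F)$, respectively. By the
local--to--global principle for such chains of points (\cite{GH},
Chapter~5), for large $k$ we have $d(z_0,z_N)\geq N$ for all
$N$. Hence $w_1\cdots w_r$ is loxodromic.
\end{proof}

\subsection*{Twelve twists}
Let $S$ be a compact, connected, oriented surface with connected,
non--empty boundary. Let $\phi$ be a diffeomorphism of $S$ which is
the identity on a collar $A$ of $\del S$ and acts non--trivially on
$H_1(S;\Z)$; in particular, the genus $g$ of $S$ is positive. Choose
disjoint discs $D_1,\ldots,D_{12}$ in the interior of $A$, and let $P$
be the surface obtained from $S$ by removing their interiors. We
regard $\phi$ also as a diffeomorphism of $P$. Set
\[
J_i=\{i,i+1\}\quad(1\leq i\leq 11),\qquad J_{12}=\{1,2,3\}.
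\]

\begin{prop}\label{p:twists}
There are simple closed curves $c_1,\ldots,c_{12}\subset P$ such that,
setting $\psi=\phi\,\tau_{c_{12}}\cdots\tau_{c_1}$:
\begin{enumerate}
\item $c_i$ bounds a disc in $S$, and this disc contains $D_j$ if and
only if $j\in J_i$;
\item $\psi$ is pseudo--Anosov;
\item $\tw(\psi,C)\geq5$ for each of the thirteen components $C$ of
$\del P$.
\end{enumerate}
\end{prop}

\begin{proof}
By the theorem of Masur and Smillie~\cite{MS}, the closed surface of
genus $g$ with thirteen marked points has a pseudo--Anosov map with a
one--pronged singularity at each marked point and $4g+9$
three--pronged singularities elsewhere. A power of it fixes every
marked point, and is represented by a diffeomorphism $f$ of $P$ which
is the identity near $\del P$. Let $\La_+$ and $\La_-$ be the
attracting and the repelling geodesic lamination of $f$.

Let $a_i\subset P$ be the boundary of a disc in $A$ which contains
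precisely the $D_j$ with $j\in J_i$. Since $J_i$ has at least two
elements and $g>0$, the curve $a_i$ is essential and non--peripheral
in $P$. Put $\ep_i=+1$ for $i$ odd and $\ep_i=-1$ for $i$ even, and
define
\[
c_i=f^{\ep_ik}(a_i).
\]
We show that these curves have the required properties once $k$ is
large.

(1) Extend $f$ to $S$ by the identity on the $D_j$. This extension
carries the disc bounded by $a_i$ to a disc containing the same $D_j$.

(2) We have
\[
\psi=\phi\,f^{-k}\,\tau_{a_{12}}\,f^{2k}\,\tau_{a_{11}}\,f^{-2k}\cdots
\tau_{a_2}\,f^{2k}\,\tau_{a_1}\,f^{-k}.
\]
The twists $\tau_{a_i}$ have infinite order in $G$ and are not
pseudo--Anosov. The map $\phi$ is not pseudo--Anosov, because it fixes
$a_1$. It also fixes an arc in $A\cap P$ joining two distinct boundary
components. If $\phi$ had finite order in $G$ it would be represented
by a finite order isometry of some cusped hyperbolic metric. This
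isometry would preserve the oriented geodesic isotopic to the arc,
hence fix it pointwise, hence be the identity. That is impossible,
because $\phi$ acts non--trivially on $H_1(S;\Z)$. So
Lemma~\ref{l:pA} applies.

(3) Fix $C$ and work in the corresponding half--plane model. The
complementary region of $\La_\pm$ which contains the cusp $C$ is a
once--punctured monogon. Its lift around $\infty$ is therefore bounded
by leaves joining $q_\pm+m$ to $q_\pm+m+1$ ($m\in\Z$), for some
$q_\pm\in\R$. Since $\La_+$ and $\La_-$ are distinct minimal
laminations, no leaf of one is asymptotic to a leaf of the other, and
so $q_+-q_-\notin\Z$. Enumerate the set $(q_++\Z)\cup(q_-+\Z)$ as
\[
\cdots<y_{-1}<y_0<y_1<y_2<\cdots,
\]
in such a way that $y_i\in q_++\Z$ exactly when $i$ is odd, and let
$x_i=\frac12(y_{i-1}+y_i)$. Then
\[
x_{i+2}=x_i+1,\qquad y_{i-2}<x_{i-1}<x_i<y_i,
\]
and $y_{i-2}$, $y_i$ are the endpoints of a lifted leaf of $\La_+$ for
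$i$ odd, and of $\La_-$ for $i$ even.

As $k\to\infty$ the curves $f^{\pm k}(a_i)$ converge projectively to
the measured lamination supported on $\La_\pm$. In particular, the
lengths of their geodesic representatives tend to infinity, and every
lifted leaf of $\La_\pm$ is a limit of lifts of these
geodesics~\cite{CB}. Lemma~\ref{l:push} now shows that, for large $k$,
\[
(\tau_{c_i})_C(x_{i-1})>x_i,\qquad i=1,\ldots,12.
\]
All the maps involved are increasing, so
\[
(\tau_{c_{12}}\cdots\tau_{c_1})_C(x_0)>x_{12}=x_0+6.
\]
Finally, there is an arc in $A\cap P$ from $C$ to a different boundary
component. The lift of this arc which starts at $\infty$ is fixed
pointwise by the preferred lift of $\phi$, so its other endpoint is a
fixed point of $\phi_C$. By~(T2) we get $\psi_C(x_0)>x_0+5$, and
by~(T1) we conclude that $\tw(\psi,C)\geq5$. There are only finitely
many $C$, so a single large $k$ works for all of them.
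\end{proof}

\section{The cobordisms $X$ and $X'$}\label{s:cobordisms}

Let $(Y,\xi)$ be a closed, connected contact three--manifold. It is
supported by an open book $(S,\phi)$ with connected
binding~\cite{Gi}. Taking the boundary connected sum with the open
book of the right--handed trefoil amounts to two positive
stabilizations, so we may assume that $\phi$ acts non--trivially on
$H_1(S;\Z)$. We keep the notation of Proposition~\ref{p:twists}, and
we define $(Y',\xi')$ to be the contact three--manifold supported by
the open book $(P,\psi)$.

\subsection*{Attaching cobordisms to weakly convex boundaries}
The following collar construction is well known
(cf.~\cite{El3, NW, OO}); we include the short proof.

\begin{lem}\label{l:collar}
Let $(M,\ker\al)$ be a weakly convex boundary component of $(W,\om)$,
and let $\eta$ be a closed two--form on $M$ cohomologous to
$\om|_M$. For all sufficiently large $T$, the form $\om$ extends to a
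symplectic form on $W\cup([0,T]\x M)$ which equals $\eta+d(t\al)$ near
$t=T$.
\end{lem}

\begin{proof}
Write $\eta_0=\om|_M$ and $\eta=\eta_0+d\beta$. Let
$\rho\co[0,1]\to[0,1]$ be a smooth function equal to $0$ on
$[0,\frac13]$ and to $1$ on $[\frac23,1]$. The closed form
$\Omega=\eta_0+d\big(t\al+\rho(t/T)\beta\big)$ on $[0,T]\x M$
satisfies
\[
\Omega\wedge\Omega=2\,dt\wedge\big(\al+T^{-1}\rho'\beta\big)\wedge
\big(t\,d\al+\eta_0+\rho\,d\beta\big).
\]
For $t\leq T/3$ this is positive because $\al\wedge\eta_0>0$. For
$t\geq T/3$ it is positive when $T$ is large, because the term
$t\,dt\wedge\al\wedge d\al$ dominates. Since $\Omega$ and $\om$ have
the same restriction to $\{0\}\x M$, the neighborhood theorem for
hypersurfaces allows us to glue them.
\end{proof}

\begin{lem}\label{l:glue}
Let $(Z,\om_Z)$ be a strong cobordism from $(Y_-,\xi_-)$ to
$(Y_+,\xi_+)$ such that $H^2(Z;\R)\to H^2(Y_-;\R)$ is onto. If
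$\xi_-$ is semi--fillable, fillable or strongly fillable, then so is
$\xi_+$.
\end{lem}

\begin{proof}
Let $Y_-$ be a weakly convex boundary component of $(W,\om)$. On a
collar $[1,1+\delta)\x Y_-$ in $Z$ we have $\om_Z=d(s\al)$, where
$\al$ defines $\xi_-$. By assumption there is a closed two--form
$\zeta$ on $Z$ such that $\eta=\zeta|_{Y_-}$ is cohomologous to
$\om|_{Y_-}$. After adding an exact form to $\zeta$, we may assume that
near $Y_-$ it is the pull--back of $\eta$. If $Y_-$ is convex we take
$\zeta=0$. For large $T$ the form $\zeta+T\om_Z$ is symplectic on $Z$
and positive on $\xi_+$, and near $Y_-$ it equals $\eta+d(t\al)$ with
$t=Ts$. By Lemma~\ref{l:collar} we obtain a symplectic form on
$W\cup([0,T]\x Y_-)\cup Z$ for which $Y_+$ is weakly convex, and
convex if $\zeta=0$. The other boundary components of $W$ are
unchanged.
\end{proof}

\subsection*{The Stein cobordism}

\begin{lem}\label{l:X}
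There is a Stein cobordism $X$ from $(Y,\xi)$ to $(Y',\xi')$ which is
an integral homology cobordism.
\end{lem}

\begin{proof}
Choose disjoint arcs $b_j\subset A\cap P$ joining $\del D_j$ to
$\del S$. Cutting $P$ along them gives back a copy of $S$, and $\phi$
is the identity near them. Hence $(P,\phi)$ supports the contact
manifold obtained from $(Y,\xi)$ by attaching twelve Stein
one--handles, and the belt sphere of the $j$--th handle meets every
page in $b_j$.

Each $c_i$ has components of $\del P$ on both of its sides, so it is
homologically non--trivial in $P$ and can be made Legendrian on a
page. Legendrian surgery along it composes the monodromy with
$\tau_{c_i}$ (see~\cite{Et2}). Doing this for the twelve curves in
turn we obtain a Stein cobordism $X$ from $(Y,\xi)$ to
$(Y',\xi')$. As a smooth manifold, $X$ consists of the one--handles
together with twelve two--handles, attached along copies of the $c_i$
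lying on distinct pages of $(P,\phi)$, with framing $-1$ relative to
the pages.

Orient $c_i$ as the boundary of its disc in $S$. By
Proposition~\ref{p:twists}(1), with suitable orientations of the arcs
we have $c_i\cdot b_j=1$ if $j\in J_i$ and $c_i\cdot b_j=0$
otherwise. So the handle chain complex of $(X,Y)$ is a map
$\Z^{12}\to\Z^{12}$ whose image is generated by
\[
e_1+e_2,\quad e_2+e_3,\quad\ldots,\quad e_{11}+e_{12},\quad
e_1+e_2+e_3.
\]
The image contains $e_3$, hence every $e_j$. The map is thus an
isomorphism, and $H_*(X,Y;\Z)=0$. By duality $H_*(X,Y';\Z)=0$ as well.
\end{proof}

\subsection*{The return cobordism}
Denote by $B_j\subset Y'$ the binding component corresponding to
$\del D_j$. The next lemma is a special case of the capping
constructions mentioned in the introduction. We give a direct proof,
because we need the upper boundary to be convex and not merely weakly
convex.

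\begin{lem}\label{l:X'}
The manifold $X'$ obtained from $[0,1]\x Y'$ by attaching two--handles
along $B_1,\ldots,B_{12}$ with the page framing is a strong cobordism
from $(Y',\xi')$ to $(Y,\xi)$.
\end{lem}

\begin{proof}
Extend $\psi$ to $S$ by the identity. Since the $c_i$ bound discs in
$S$, the extension is isotopic to $\phi$ relative to $\del S$. Hence
$(S,\psi)$ supports $(Y,\xi)$.

We first choose compatible contact forms on $Y$ and $Y'$. Let $o_j$ be
the center of $D_j$. Start with a Liouville form $\lambda$ on
$S$. After adding an exact form and rescaling, we may assume that
$\lambda=u\,d\theta$ on a disc $\{u\leq1\}\subset D_j$, where
$(\sqrt u,\theta)$ are polar coordinates centered at $o_j$. The
Thurston--Winkelnkemper construction~\cite{Et2}, applied to $\lambda$
and $\psi$, gives a contact form $\al$ for $\xi$ such that
\[
\al=u\,d\theta+\kappa\,dy\qquad\text{on}\quad
N_j=\{u\leq1\}\x S^1.
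\]
Here $y\in\R/2\pi\Z$ is the fibration of the open book and
$\kappa\geq1$ is a constant. Now replace $N_j$ by the solid torus
$V_j$ obtained from $\{-1\leq u\leq1\}\x S^1_\theta\x S^1_y$ by
collapsing the $y$--circles at $u=-1$. Extend $\al$ over $V_j$ by
\[
\al'=u\,d\theta+\sigma(u)\,dy,
\]
where $\sigma$ is a smooth non--decreasing function with
$\sigma(u)=u+1$ near $u=-1$ and $\sigma(u)=\kappa$ for
$u\geq-\frac12$. The form $\al'$ is smooth in the polar coordinates
$(\sqrt{u+1},y)$ around the core, and
\[
\al'\wedge d\al'=(\sigma-u\sigma')\,du\wedge d\theta\wedge dy>0.
\]
The map $y$ makes the new manifold into the open book $(P,\psi)$, with
$B_j=\{u=-1\}$. The form $d\al'$ is positive on the pages, and $\al'$
is positive on $B_j$, which is oriented by $-\del_\theta$ as part of
the boundary of a page. Thus the new manifold is $Y'$, and $\al'$
defines $\xi'$ up to isotopy.

Consider $(0,\infty)\x Y'$ with the symplectic form $\om=d(t\al')$. On
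$(0,\infty)\x V_j$, rotation in the $\theta$ direction is a free
Hamiltonian circle action whose moment map is, up to sign, $tu$. For
each $j$ perform the symplectic cut~\cite{Le} which discards the set
$\{tu<-2\}$ and collapses the orbits in $\{tu=-2\}$. The invariant
function $t$ descends to a smooth function on the cut manifold, and we
set $X'=\{1\leq t\leq5\}$. The cut takes place in $\{t\geq2\}$, so the
lower boundary of $X'$ is $Y'$, and $\om|_{Y'}=d\al'$.

The function $t$ has one critical point for each $j$, at
$(t,u)=(2,-1)$. Near this point there are complex coordinates $z,w$
with $|z|^2=tu+2$ and $|w|^2=t(u+1)$, in which $t=2-|z|^2+|w|^2$. So
$X'$ consists of two--handles attached along the $B_j$. Their framing
is the page framing, because it is the $\theta$--circles that get
collapsed.

At the level $t=5$, the solid torus $V_j$ has been replaced by
$\{-\frac25\leq u\leq1\}$, with the $\theta$--circles collapsed at
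$u=-\frac25$. There $\sigma=\kappa$, so $\om$ restricts to
$5\,du\wedge d\theta$. Choose a diffeomorphism
$v\co[-\frac25,1]\to[0,1]$ with $v(u)=u+\frac25$ near $-\frac25$ and
$v(u)=u$ near $1$. The maps $(u,\theta,y)\mapsto(v(u),\theta,y)\in N_j$,
extended by the identity, identify the level $t=5$ with $Y$. Under
this identification $\om|_Y$ is the product of $d\al$ and a positive
function. Therefore $(Y,\xi)$ is weakly convex.

We claim that $\om|_Y$ is exact. The closed form $\om|_Y-5\,d\al$ is
supported in the interiors of the $N_j$, so its class is Poincar\'e
dual to a real combination of the cores $\{o_j\}\x S^1$. Let
$b\subset A$ be an arc from $o_j$ to $\del S$. Sweeping $b$ once around
the open book $(S,\psi)$ shows that $\{o_j\}\x S^1$ is homologous, up
to sign, to the cycle $\psi(b)-b$ on a page. Each twist $\tau_{c_i}$
changes the class of an arc by a multiple of $[c_i]=0\in H_1(S;\Z)$,
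and $\phi$ fixes $b$. Hence $\psi(b)-b$ is null--homologous, and the
claim follows. Applying Lemma~\ref{l:collar} with $\eta=0$, we make
$Y$ convex by adding a collar to $X'$.
\end{proof}

\section{The proofs of Theorems~\ref{t:main} and~\ref{t:appl}}
\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(Y',\xi')$ be as in Section~\ref{s:cobordisms}. By
Proposition~\ref{p:twists} and Theorem~\ref{t:known}, $Y'$ is
hyperbolic and $\xi'$ is universally tight. The cobordisms $X$ and
$X'$ are provided by Lemmas~\ref{l:X} and~\ref{l:X'}.

To identify $X\cup_{Y'}X'$, observe that the $B_j$ are disjoint from
the $c_i$, so the two--handles of $X'$ can be attached immediately
after the one--handles of $X$. The circle $B_j$ crosses the belt
sphere of the $j$--th one--handle once and misses the other belt
spheres. These twenty--four handles therefore cancel in pairs, leaving
a product cobordism whose upper boundary is the open book
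$(S,\phi)$. In this open book the $c_i$ bound discs lying on distinct
pages. So they form an unlink with all framings equal to $-1$, and
attaching the remaining handles amounts to blowing up twelve times.

The restriction $H^2(X;\R)\to H^2(Y;\R)$ is an isomorphism. The
restriction $H^2(X';\R)\to H^2(Y';\R)$ is onto, because $X'$ has only
two--handles and so $H^3(X',Y';\R)=0$. The last assertion of the
theorem follows by applying Lemma~\ref{l:glue} to $X$ and to $X'$.
\end{proof}

For the second part of Theorem~\ref{t:appl} we need a suitable contact
manifold to start from.

\begin{lem}\label{l:seed}
There is a contact structure $\xi_0$ on an integral homology sphere
$Y_0$ which has non--zero reduced invariant and is not semi--fillable.
\end{lem}

\begin{proof}
Let $K_1$ be a Legendrian right--handed trefoil in the standard
three--sphere with Thurston--Bennequin invariant $1$, and let $L$ be a
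Legendrian push--off of $K_1$, stabilized once. Contact $(+1)$--surgery
on $K_1$ gives a contact structure $\zeta_2$ on $M_2=S^3_2(K_1)$, and a
further Legendrian surgery on $L$ gives a contact structure $\zeta_3$
on $M_3=S^3_3(K_1)$. We use two known facts. First, the invariant of
$\zeta_2$ in $\widehat{HF}(-M_2)$ is non--zero (\cite{LS2},
\S3). Since $M_2$ is an $L$--space, this gives $c^+(\zeta_2)\neq0$.
Second, $M_3=-\Sigma(2,3,3)$ carries no semi--fillable contact
structure~\cite{Li} (see also~\cite{LS2}, \S1).

Let $K_2$ be a Legendrian positive $(2,5)$ torus knot with
Thurston--Bennequin invariant $3$, contained in a Darboux ball
disjoint from $K_1\cup L$, and perform Legendrian surgery on $K_2$ as
well. The result is a contact connected sum $(M,\zeta)$, one summand
of which is $(M_3,\zeta_3)$. By a theorem of Eliashberg (\cite{El1};
see also~\cite{GNW}, \S1), a filling of a contact connected sum is
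obtained by attaching a one--handle to a filling of the disjoint union
of the summands. Hence $\zeta$ is not fillable, and by~\cite{El3, Et1}
it is not semi--fillable.

Now let $L'$ be the result of a Legendrian handle slide of $L$ over
$K_2$~\cite{DG}, so that the surgery diagram $K_1\cup L'\cup K_2$
still describes $(M,\zeta)$. Define $(Y_0,\xi_0)$ by erasing $K_2$
from this diagram. Since $(M,\zeta)$ is obtained from $(Y_0,\xi_0)$ by
Legendrian surgery, Lemma~\ref{l:glue} shows that $\xi_0$ is not
semi--fillable.

The smooth framings of $K_1$, $L$ and $K_2$ are $2$, $-1$ and $2$, and
the only non--zero linking number is ${\rm lk}(K_1,L)=1$. So the
linking matrix of $K_1\cup L'$ is
\[
\begin{pmatrix}2&1\\1&1\end{pmatrix},
\]
which is unimodular and positive definite. Thus $Y_0$ is an integral
homology sphere, and the Stein cobordism $Z$ from $(M_2,\zeta_2)$ to
$(Y_0,\xi_0)$ determined by $L'$ has $b_2^+(Z)=1$.

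A Stein cobordism, turned upside down and equipped with its canonical
$Spin^c$ structure, induces a map on $HF^+$ which sends the invariant
of the upper boundary to that of the lower
boundary~\cite{OS1, Gh2}. Hence the map induced by $Z$ sends
$c^+(\xi_0)$ to $c^+(\zeta_2)\neq0$. On the other hand, a cobordism
with $b_2^+>0$ induces the zero map on $HF^\infty$ (\cite{OS2},
Lemma~8.2). Therefore $c^+(\xi_0)$ does not come from
$HF^\infty(-Y_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:appl}]
(1) Every homotopy class of two--plane fields on $S^3$ contains an
overtwisted contact structure, so there is one, $\xi$, with
$d_3(\xi)=d$. Apply Theorem~\ref{t:main} to $(S^3,\xi)$. Then $Y'$
bounds the integral homology ball $B^4\cup X$, and $\xi'$ is not
semi--fillable because $\xi$ is not. Since $X$ is an almost--complex
cobordism between homology spheres with $c_1=0$ and with vanishing
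Euler characteristic and signature, we have $d_3(\xi')=d_3(\xi)=d$.

(2) Apply Theorem~\ref{t:main} to the contact manifold $(Y_0,\xi_0)$
of Lemma~\ref{l:seed}. We obtain a universally tight, not
semi--fillable contact structure $\xi'$ on a hyperbolic integral
homology sphere $Y'$. The map induced by the Stein cobordism $X$ sends
$c^+(\xi')$ to $c^+(\xi_0)$, and it sends the image of
$HF^\infty(-Y')$ into the image of $HF^\infty(-Y_0)$. So the reduced
invariant of $\xi'$ is non--zero.
\end{proof}

\noindent
{\bf Remarks.}
(1) With any even number $n\geq12$ of holes and twists in place of
twelve, the same proof gives twist coefficients at least
$\frac n2-1$. Thus the examples of Theorem~\ref{t:appl} can be chosen
to have supporting open books with arbitrarily large twisting at every
binding component.

(2) In general $X'$ cannot be taken to be Stein. Indeed, $\xi$ may be
overtwisted, while Stein cobordisms preserve tightness by Wand's
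theorem~\cite{Wa}. If $\xi$ is Stein or exactly fillable then so is
$\xi'$, but we do not prove the converse for these two notions.

(3) The hyperbolic manifold $Y'$ is produced by the construction and
cannot be prescribed in advance. In particular, Theorem~\ref{t:main}
does not settle whether every closed hyperbolic three--manifold
carries a tight contact structure.

\begin{thebibliography}{GNW}

\bibitem[BE]{BE} J.~A.~Baldwin and J.~B.~Etnyre, \emph{Admissible
transverse surgery does not preserve tightness}, Math. Ann. {\bf 357}
(2013), 441--468.

\bibitem[BF]{BF} M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology
of subgroups of mapping class groups}, Geom. Topol. {\bf 6} (2002),
69--89.

\bibitem[CB]{CB} A.~Casson and S.~Bleiler, \emph{Automorphisms of
surfaces after Nielsen and Thurston}, Cambridge University Press,
1988.

\bibitem[CH]{CH} V.~Colin and K.~Honda, \emph{Reeb vector fields and
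open book decompositions}, J. Eur. Math. Soc. {\bf 15} (2013),
443--507.

\bibitem[DG]{DG} F.~Ding and H.~Geiges, \emph{Handle moves in contact
surgery diagrams}, J. Topol. {\bf 2} (2009), 105--122.

\bibitem[El1]{El1} Y.~Eliashberg, \emph{Filling by holomorphic discs
and its applications}, London Math. Soc. Lecture Note Ser. {\bf 151}
(1990), 45--67.

\bibitem[El2]{El2} Y.~Eliashberg, \emph{Topological characterization
of Stein manifolds of dimension $>2$}, Internat. J. Math. {\bf 1}
(1990), 29--46.

\bibitem[El3]{El3} Y.~Eliashberg, \emph{A few remarks about symplectic
filling}, Geom. Topol. {\bf 8} (2004), 277--293.

\bibitem[Et1]{Et1} J.~B.~Etnyre, \emph{On symplectic fillings},
Algebr. Geom. Topol. {\bf 4} (2004), 73--80.

\bibitem[Et2]{Et2} J.~B.~Etnyre, \emph{Lectures on open book
decompositions and contact structures}, Clay Math. Proc. {\bf 5}
(2006), 103--141.

\bibitem[EH]{EH} J.~B.~Etnyre and K.~Honda, \emph{Tight contact
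structures with no symplectic fillings}, Invent. Math. {\bf 148}
(2002), 609--626.

\bibitem[Ga]{Ga} D.~T.~Gay, \emph{Symplectic 2--handles and transverse
links}, Trans. Amer. Math. Soc. {\bf 354} (2002), 1027--1047.

\bibitem[Gh1]{Gh1} P.~Ghiggini, \emph{Infinitely many universally
tight contact manifolds with trivial Ozsv\'ath--Szab\'o contact
invariants}, Geom. Topol. {\bf 10} (2006), 335--357.

\bibitem[Gh2]{Gh2} P.~Ghiggini, \emph{Ozsv\'ath--Szab\'o invariants
and fillability of contact structures}, Math. Z. {\bf 253} (2006),
159--175.

\bibitem[GNW]{GNW} P.~Ghiggini, K.~Niederkr\"uger and C.~Wendl,
\emph{Subcritical contact surgeries and the topology of symplectic
fillings}, J. \'Ec. polytech. Math. {\bf 3} (2016), 163--208.

\bibitem[GH]{GH} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les
groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math.
{\bf 83}, Birkh\"auser, 1990.

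\bibitem[Gi]{Gi} E.~Giroux, \emph{G\'eom\'etrie de contact: de la
dimension trois vers les dimensions sup\'erieures}, Proc. ICM
(Beijing, 2002), Vol.~II, 405--414.

\bibitem[Go]{Go} R.~E.~Gompf, \emph{Handlebody construction of Stein
surfaces}, Ann. of Math. {\bf 148} (1998), 619--693.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in
symplectic manifolds}, Invent. Math. {\bf 82} (1985), 307--347.

\bibitem[HKM]{HKM} K.~Honda, W.~H.~Kazez and G.~Mati\'c,
\emph{Right--veering diffeomorphisms of compact surfaces with
boundary}, Invent. Math. {\bf 169} (2007), 427--449.

\bibitem[IK]{IK} T.~Ito and K.~Kawamuro, \emph{Essential open book
foliations and fractional Dehn twist coefficient}, Geom. Dedicata
{\bf 187} (2017), 17--67.

\bibitem[Le]{Le} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett.
{\bf 2} (1995), 247--258.

\bibitem[Li]{Li} P.~Lisca, \emph{On symplectic fillings of
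3--manifolds}, Turkish J. Math. {\bf 23} (1999), 151--159.

\bibitem[LS1]{LS1} P.~Lisca and A.~I.~Stipsicz, \emph{Tight, not
semi--fillable contact circle bundles}, Math. Ann. {\bf 328} (2004),
285--298.

\bibitem[LS2]{LS2} P.~Lisca and A.~I.~Stipsicz,
\emph{Ozsv\'ath--Szab\'o invariants and tight contact
three--manifolds, I}, Geom. Topol. {\bf 8} (2004), 925--945.

\bibitem[MM]{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex
of curves I: hyperbolicity}, Invent. Math. {\bf 138} (1999), 103--149.

\bibitem[MS]{MS} H.~Masur and J.~Smillie, \emph{Quadratic
differentials with prescribed singularities and pseudo--Anosov
diffeomorphisms}, Comment. Math. Helv. {\bf 68} (1993), 289--307.

\bibitem[Mu]{Mu} A.~Mukherjee, \emph{A note on embeddings of
3--manifolds in symplectic 4--manifolds}, arXiv:2010.03681.

\bibitem[My]{My} R.~Myers, \emph{Homology cobordisms, link
concordances, and hyperbolic 3--manifolds}, Trans. Amer. Math. Soc.
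{\bf 278} (1983), 271--288.

\bibitem[NW]{NW} K.~Niederkr\"uger and C.~Wendl, \emph{Weak symplectic
fillings and holomorphic curves}, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 44} (2011), 801--853.

\bibitem[OO]{OO} H.~Ohta and K.~Ono, \emph{Simple singularities and
topology of symplectically filling 4--manifold}, Comment. Math. Helv.
{\bf 74} (1999), 575--590.

\bibitem[OS1]{OS1} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer
homology and contact structures}, Duke Math. J. {\bf 129} (2005),
39--61.

\bibitem[OS2]{OS2} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic
triangles and invariants for smooth four--manifolds}, Adv. Math.
{\bf 202} (2006), 326--400.

\bibitem[Wa]{Wa} A.~Wand, \emph{Tightness is preserved by Legendrian
surgery}, Ann. of Math. {\bf 182} (2015), 723--738.

\bibitem[We]{We} C.~Wendl, \emph{Non--exact symplectic cobordisms
between contact 3--manifolds}, J. Differential Geom. {\bf 95} (2013),
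121--182.

\end{thebibliography}

\end{document}
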